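# A short proof of the Corral–Dow–Szeptycki theorem on separable sequentially compact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corral, Dow and Szeptycki proved, under a hypothesis valid in the Miller model, that some separable sequentially compact space of size $\mathfrak c$ is not $p$-compact for any free ultrafilter $p$. We give a short proof: glue $\mathfrak c$ classical examples along an almost disjoint family and add one point. We also give a short proof of their theorem on spaces of size $2^{\mathfrak p}$, and use it to answer their question about Martin's Axiom.

## 1. Introduction

Let $\omega^*$ be the set of free ultrafilters on $\omega$, and let $p\in\omega^*$. A point $x$ is a *$p$-limit* of a sequence $(x_n)$ if $\{n:x_n\in U\}\in p$ for every neighbourhood $U$ of $x$. A space is *$p$-compact* if every sequence in it has a $p$-limit. For $f:\omega\to\omega$, put $f(p)=\{A:f^{-1}(A)\in p\}$. We write $A\subseteq^*B$, and say that $A$ is almost contained in $B$, if $A\setminus B$ is finite. "Zero-dimensional" includes Hausdorff.

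### Known results

Scarborough and Stone [10] asked whether every product of sequentially compact spaces is countably compact. Rajagopalan and Woods [9] gave regular counterexamples under CH, and van Douwen [3] did so under $\mathfrak b=\mathfrak c$. Nyikos and Vaughan [8] gave Hausdorff counterexamples in ZFC.

Corral, Dow and Szeptycki [2] asked the same question for the powers of a single *separable* space. Their main theorem is the following.

**Theorem A** ([2, Theorem 3.1]). *Suppose that $p_i$ ($i<\mathfrak c$) are P-points of character $\omega_1$, and that for every $u\in\omega^*$ there are $i<\mathfrak c$ and a finite-to-one $f:\omega\to\omega$ with $f(u)=p_i$. Then there is a separable, zero-dimensional, sequentially compact space $Z$ of size $\mathfrak c$ that is not $u$-compact for any $u\in\omega^*$.*

The hypothesis holds in the Miller model [1]. The conclusion implies that $Z^{\mathfrak c}$ is not countably compact. Indeed, list all sequences in $Z$ as the coordinates of one sequence in $Z^{\mathfrak c}$. A cluster point of that sequence would be a $u$-limit for some $u$, making $Z$ $u$-compact.

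The same paper constructs a separable sequentially compact space of size $2^{\mathfrak p}$ [2, Theorem 4.10]. It also shows that under Martin's Axiom (MA), every sequentially compact space of size at most $\mathfrak c$ is $p$-compact for some $p$ [2, Theorem 2.2]. That last proof is already brief, and we do not revisit it.

### What is new

**A simpler proof of Theorem A (Section 2).** The only earlier proof I know is the one in [2]. It orders a double arrow space over the Cantor tree and replaces $\mathfrak c$ of its points by copies of $\omega_1$. It then defines new neighbourhoods from the order and checks sequential compactness by a case analysis of monotone sequences.

Lemma 1 below replaces this whole construction. It needs no ambient space and no order, and sequential compactness takes one sentence. We keep two ingredients from [2], the classical Franklin–Rajagopalan spaces and the passage from $u$ to $f(u)$, and we prove both.

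The later sections are not needed for Theorem A.

- Section 3 gives a short proof of the theorem on size $2^{\mathfrak p}$, without minimal extensions, $T$-algebras or a projection lemma.
- Section 4 shows that MA yields a separable sequentially compact space that is not $p$-compact for any $p$. This answers [2, Question 4] negatively. I know of no earlier answer, although the abstract [11] mentions "several consistent counterexamples" without giving their hypotheses.
- Section 5 shows how to add first countability to Theorem A.

## 2. Proof of Theorem A

The usual way to combine many sequentially compact spaces is to take their disjoint sum and add a point at infinity. To keep separability, we make the sum *almost* disjoint. When every summand is a convergent sequence, this gives the familiar one-point compactification of a Mrówka–Isbell space.

**Lemma 1.** *Let $X_i$ ($i<\mathfrak c$) be zero-dimensional sequentially compact spaces, each with a countably infinite dense set $D_i$ of isolated points. Then there is a separable, zero-dimensional, sequentially compact space $Z$ that is the union of one point and clopen copies of the $X_i$.*

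*Proof.* A countable set has $\mathfrak c$ infinite subsets with pairwise finite intersections: take the branches of $2^{<\omega}$. Rename points so that the $D_i$ are these subsets and $X_i\cap X_j=D_i\cap D_j$ for $i\ne j$. Let
$$Z=\{\infty\}\cup\bigcup_{i<\mathfrak c}X_i .$$
Call $U\subseteq Z$ open if each $U\cap X_i$ is open in $X_i$ and, in case $\infty\in U$, finitely many of the $X_i$ cover $Z\setminus U$.

A subset of $X_i$ meets any other $X_j$ in a finite set of isolated points, which is clopen in $X_j$. So each $X_i$ is clopen in $Z$ and keeps its topology. The complements of finite unions of the $X_i$ form a clopen base at $\infty$. Hence $Z$ is zero-dimensional. The countable set $\{\infty\}\cup\bigcup_iD_i$ is dense.

A sequence in $Z$ either has infinitely many terms in some $X_i$, and so has a convergent subsequence, or else converges to $\infty$. ∎

The summands will be the spaces of Franklin and Rajagopalan [5].

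**Lemma 2** (classical). *Let $p$ be a P-point of character $\omega_1$. There is a zero-dimensional sequentially compact space $X(p)$ of size at most $\omega_1$ in which $\omega$ is a dense set of isolated points and the sequence $0,1,2,\dots$ has no $p$-limit.*

*Proof.* List a base of $p$ in type $\omega_1$. As $p$ is a P-point, we can choose $A_\xi\in p$ ($\xi<\omega_1$) almost contained in the $\xi$th basic set and in all earlier $A_\eta$. No infinite set is almost contained in every $A_\xi$: if we divide it into two infinite halves, the complement of one half belongs to $p$.

Let $F=\omega\cup\{e_\alpha:\alpha<\omega_1\}$, where the $e_\alpha$ are new points. Give $F$ the topology generated by the sets
$$\{n\}\quad(n\in\omega),\qquad V_\xi=A_\xi\cup\{e_\alpha:\alpha>\xi\}\quad(\xi<\omega_1)$$
and their complements. These sets separate points, so $F$ is zero-dimensional. The sequence $0,1,2,\dots$ has no $p$-limit, because each $n$ is isolated and the neighbourhood $F\setminus V_\alpha$ of $e_\alpha$ misses $A_\alpha\in p$.

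If $\alpha_0<\alpha_1<\cdots$, then $e_{\alpha_k}\to e_{\sup_k\alpha_k}$. If $M\subseteq\omega$ is infinite, take the least $\alpha$ such that $M\setminus A_\alpha$ is infinite. The set $M\setminus A_\alpha$ is almost contained in $V_\xi$ for $\xi<\alpha$, and meets $V_\xi$ in a finite set for $\xi\ge\alpha$. So it converges to $e_\alpha$. Thus $F$ is sequentially compact. Let $X(p)$ be the closure of $\omega$ in $F$. ∎

*Proof of Theorem A.* Apply Lemma 1 to the spaces $X_i=X(p_i)$. Each $X_i$ has size at most $\mathfrak c$ and has a non-isolated point, which lies in no other $X_j$. So $|Z|=\mathfrak c$.

Given $u\in\omega^*$, choose $f$ and $i$ with $f(u)=p_i$, and regard $f(0),f(1),\dots$ as a sequence in $X_i$. A $u$-limit of it in $Z$ would lie in the closed set $X_i$. By the definition of $f(u)$, it would be a $p_i$-limit of $0,1,2,\dots$ in $X_i$, contrary to Lemma 2. ∎

## 3. A space of size $2^{\mathfrak p}$

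Let $T$ be a set of transfinite binary sequences that is closed under unions of increasing $\omega$-chains. Call a family $(A_s)_{s\in T}$ of subsets of $\omega$ a *tree family* if

- $A_t\subseteq^*A_s$ whenever $s\subseteq t$, and
- $A_s\cap A_t$ is finite whenever $s$ and $t$ are incomparable.

A set $A$ *splits* $M$ if both $M\cap A$ and $M\setminus A$ are infinite.

**Lemma 3.** *For every tree family there is an infinite $M\subseteq\omega$ that no member of the family splits.*

*Proof.* Suppose not. Choose $s_0,s_1,\dots$ so that $A_{s_0}$ splits $\omega$ and $A_{s_{k+1}}$ splits $A_{s_k}$. The definition of a tree family forces $s_k\subsetneq s_{k+1}$. Let $s=\bigcup_ks_k\in T$. The set
$$(A_{s_0}\cap\dots\cap A_{s_k})\setminus A_s$$
almost contains the infinite set $A_{s_k}\setminus A_{s_{k+1}}$. Choosing distinct points from these sets, one for each $k$, gives an infinite $M$ that is disjoint from $A_s$ and almost contained in every $A_{s_k}$.

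Let $t\in T$. If $t\subseteq s_k$ for some $k$, then $M\subseteq^*A_t$. Otherwise $t$ extends $s$ or is incomparable with some $s_k$, and in both cases $M\cap A_t$ is finite. So no $A_t$ splits $M$, a contradiction. ∎

Let $K$ be the Stone space of a subalgebra of $\mathcal P(\omega)$ containing the finite sets. Its principal points form a dense copy of $\omega$, and we call its other points *free*. For a one-to-one sequence $(x_n)$ in $K$ and a set $A$ in the algebra, put
$$\widehat A=\{n:A\in x_n\}.$$
The map $A\mapsto\widehat A$ is a Boolean homomorphism that takes finite sets to finite sets. It therefore takes tree families to tree families. A subsequence $(x_n)_{n\in M}$ converges exactly when $\widehat G$ splits $M$ for no generator $G$ of the algebra. So Lemma 3 immediately gives:

**Theorem B.** *The algebra generated by a tree family and the finite sets has a separable, sequentially compact Stone space.* ∎

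Now take $T=2^{<\mathfrak p}$, where $\mathfrak p$ is the pseudointersection number, a regular uncountable cardinal. Build a tree family of infinite sets by halving at successor steps and taking pseudointersections at limits. The sets along each of the $2^{\mathfrak p}$ cofinal branches belong to some free point, and different branches give different points. Conversely, a free point $x$ is determined by the downward closed chain $\{s:A_s\in x\}$. So the Stone space is compact, separable, sequentially compact and of size exactly $2^{\mathfrak p}$.

Theorem B also covers the particular algebras of [2, Theorem 4.10 and Corollary 4.12]. The sets $a_s$ ($s\in2^{<\mathfrak p}$) used there satisfy $a_{s^\frown1}=\omega\setminus a_{s^\frown0}$. They also satisfy $a_s\subseteq^*a_r$ whenever $r\subseteq s$ and $s$ does not end in $1$. Hence the $a_s$ with $s$ not ending in $1$ form a tree family, and this family generates all the $a_s$. The algebras in [2] are subalgebras of the resulting algebra. Their Stone spaces are continuous images of its Stone space, and so are sequentially compact.

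## 4. A counterexample under Martin's Axiom

**Theorem C.** *MA implies that there is a separable, zero-dimensional, sequentially compact space that is not $p$-compact for any $p\in\omega^*$.*

So under CH, MA or PFA, some separable sequentially compact space has a power that is not countably compact.

We use three known consequences of MA.

1. $\mathfrak b=\mathfrak s=\mathfrak c$ [3]. In particular, given fewer than $\mathfrak c$ subsets of $\omega$, some infinite set is split by none of them.
2. Let $\mathcal A,\mathcal C\subseteq\mathcal P(\omega)$ have size less than $\mathfrak c$. Suppose $C\cap\bigcap\mathcal A'$ is infinite for every $C\in\mathcal C$ and finite $\mathcal A'\subseteq\mathcal A$. Then there are infinitely many pairwise disjoint sets, each almost contained in every member of $\mathcal A$ and meeting every member of $\mathcal C$ in an infinite set. (Solovay's lemma [6, II.2.15] gives one such set, and MA for Cohen forcing partitions it.)
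3. For each $p\in\omega^*$, some zero-dimensional sequentially compact space is not $p$-compact. This is van Douwen's theorem from $\mathfrak b=\mathfrak c$ [3, §13].

In (3) we may pass to the closure of a sequence with no $p$-limit. The space is then separable, so it has weight at most $\mathfrak c$ and embeds in the Cantor cube of weight $\mathfrak c$.

*Proof of Theorem C.* **The sets.** List the infinite subsets of $\omega$ as $E_\xi$ ($\xi<\mathfrak c$). We construct a tree family $(A_s)_{s\in2^{<\mathfrak c}}$ and sets $B_s\subseteq A_s$. An *$s$-cell* is obtained by choosing finitely many distinct $r\subsetneq s$, choosing $B_r$ or $\omega\setminus B_r$ for each, and intersecting. We require:

- (a) $A_s$ meets every $s$-cell in an infinite set;
- (b) $E_\xi\not\subseteq^*A_s$ when $s$ has length $\xi+1$.

Start with $A_\emptyset=\omega$. At a limit node $s$, obtain $A_s$ by applying (2) to $\{A_r:r\subsetneq s\}$ and the $s$-cells. The hypothesis of (2) follows from (a) for sufficiently long $r\subsetneq s$.

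Given $A_s$ with $s$ of length $\xi$, use (2) to find six disjoint sets $P_j,Q_j\subseteq A_s$ ($j<3$), each meeting every $s$-cell in an infinite set. At most one of the sets $P_j\cup Q_j$ almost contains $E_\xi$, so we may assume that those with $j=0,1$ do not. Put $A_{s^\frown j}=P_j\cup Q_j$ for $j=0,1$, and put $B_s=P_0\cup P_1$. This preserves (a) and (b).

**The space.** Let $K$ be the Stone space of the algebra generated by the finite sets and all the $A_s$ and $B_s$. For $b:\mathfrak c\to2$, let $K_b$ be the set of free points containing $A_s$ for every $s\subsetneq b$. The sets $K_b$ are closed and pairwise disjoint.

A point of $K_b$ contains no $A_s$ or $B_s$ with $s\not\subseteq b$. So it is determined by which of the sets $B_s$, $s\subsetneq b$, it contains. By (a) and compactness, every pattern occurs. Hence $K_b$ is homeomorphic to the Cantor cube of weight $\mathfrak c$.

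Since $|\omega^*|=2^{\mathfrak c}$, we can place the spaces from (3) as subspaces $Y_b\subseteq K_b$, one for each $b$. Let
$$Z=K\setminus\bigcup_b(K_b\setminus Y_b).$$
Then $\omega$ is dense in $Z$. Each $Y_b=Z\cap K_b$ is closed in $Z$, so $Z$ is not $p$-compact for any $p$.

**Sequential compactness.** Let $(x_n)$ be a one-to-one sequence in $Z$. By Lemma 3, after passing to a subsequence, every $\widehat{A_s}$ is finite or cofinite. The set $S=\{s:\widehat{A_s}\text{ is cofinite}\}$ is a downward closed chain, and $\widehat{B_s}$ is finite for $s\notin S$.

If $|S|<\mathfrak c$, then (1), applied to the sets $\widehat{B_s}$ with $s\in S$, gives a subsequence converging to some $x\in K$. As $\{s:A_s\in x\}=S$, the point $x$ lies in no $K_b$. So $x\in Z$.

Otherwise $S=\{s:s\subsetneq b\}$ for some $b:\mathfrak c\to2$. By (b), only finitely many $x_n$ are principal. Each free $x_n\notin K_b$ omits $A_{b\restriction\xi}$ for all large $\xi$. Since $\mathfrak c$ has uncountable cofinality, one $\xi$ works for all such $n$. As $b{\restriction}\xi\in S$, there are only finitely many such $n$. So almost all $x_n$ lie in the sequentially compact space $Y_b$. ∎

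## 5. A remark on first countability

First countability is not asserted in [2], but the example there has it, while the space of Section 2 lacks it at $\infty$. It can be recovered by replacing Lemma 1 with a Fedorchuk resolution [4].

Each $X(p)$ is first countable, since $V_\xi\setminus V_\alpha$ is a finite subset of $\omega$ for $\xi\ge\alpha$. Reindex the spaces $X(p_i)$ as $X_x$ ($x\in2^\omega$). Let $R$ be their disjoint union and $\pi:R\to2^\omega$ the index map. Fix $g:\omega\to\omega$ taking every value infinitely often. Define $r_x:R\to X_x$ to be the identity on $X_x$, and the constant $g(\min\{k:x(k)\ne y(k)\})$ on each other $X_y$. Give $R$ the coarsest topology making $\pi$ and all $r_x$ continuous.

For $y\ne x$, the map $r_y$ is constant on $\pi^{-1}(U)$ for some neighbourhood $U$ of $x$. So the sets $\pi^{-1}(U)\cap r_x^{-1}(V)$, with $U\ni x$ and $V\ni z$ open, form a base at any $z\in X_x$. Hence $R$ is zero-dimensional and first countable, and each $X_x$ is a closed subspace.

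Each of these basic sets contains $X_y$ for some eventually zero $y$, so $R$ is separable. Given a sequence in $R$, pass to a subsequence along which $\pi$ converges, say to $x$, and then to one along which $r_x$ converges. This subsequence converges in $R$. The proof of Theorem A now applies to $R$.
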